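\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\iso}{\mathfrak{iso}}
\newcommand{\der}{\mathfrak{der}}
\newcommand{\stab}{\mathfrak{stab}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
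\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}

\title[The 1:3 ratio for all exceptional Lie groups]{Rolling balls, the 1:3 ratio, and all five exceptional simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A ball rolling without slipping or twisting on a sphere three times its size has local symmetry algebra of type $\mathrm G_2$. We show that the other four exceptional types occur in the same way, and at the same ratio. If the fixed sphere is replaced by one of the four irreducible compact Hermitian symmetric spaces of tube type and rank three, then the ball has local symmetry algebra $\mathfrak f_{4(4)}$, $\mathfrak e_{6(2)}$, $\mathfrak e_{7(-5)}$ or $\mathfrak e_{8(-24)}$ when the ratio of radii is 1:3, and has only the symmetries coming from isometries otherwise. The ratio is explained by the factorization of $(x+y+z)^3-x^3-y^3-z^3$. Conversely, among all Riemannian surfaces rolling on all Riemannian manifolds, these four systems and their noncompact duals are the only ones that realize these distributions.
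\end{abstract}

\maketitle

\section{Introduction}

Of the five exceptional simple Lie groups, the smallest has the advantage that we can watch it move. By a theorem of Bryant (see \cite{BM}), the distribution describing a ball that rolls on a fixed sphere has the split form of $\mathrm G_2$ as its local symmetry algebra exactly when one radius is three times the other. It is natural to ask whether this is a peculiarity of rank two, or whether $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$ and $\mathrm E_8$ can be seen in a rolling ball as well. We will show that they can. The ball stays the same, and so does the ratio. Only the space on which it rolls has to change.

To state this, we use the notion of rolling for manifolds of different dimensions from \cite{MKC}. A configuration of a surface $\Sigma$ on a Riemannian manifold $X$ is an isometric embedding $A:T_\sigma\Sigma\to T_xX$, whose image we call the \emph{contact plane}. The point $x$ may move in any direction. \emph{No slipping} means that $\sigma$ moves with the orthogonal projection of $\dot x$ to the contact plane, and \emph{no twisting} means that $A$ is parallel. These conditions define the \emph{rolling distribution} $D$. Equivalently, we roll the cylinder $\Sigma\times\R^{\dim X-2}$ on $X$ in the usual sense and forget the Euclidean factor.

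Suppose that $X$ is an irreducible compact Hermitian symmetric space of tube type. Call a complex tangent line \emph{flattest} if its holomorphic sectional curvature is minimal. The flattest lines are tangent to totally geodesic round spheres, all of one radius $r_1$, and we call $r_1$ the \emph{radius} of $X$. For example, a tangent vector to the Grassmannian of $3$-planes in $\C^6$ is a complex $3\times3$ matrix, and the flattest lines are spanned by the unitary ones. Let $M$ be the space of configurations of a round sphere of radius $r_0$ on $X$ for which $A$ is a complex linear map onto a flattest line. Rolling preserves $M$.

\begin{theoremA}
Let $X$ be one of the following four spaces, with radius $r_1$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
X & J & \text{growth vector of }D\text{ on }M & \g(J)\\ \hline
\mathrm{Sp}(3)/\mathrm U(3) & \mathrm H_3(\R) & (12,18,20) & \mathfrak f_{4(4)}\\
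\mathrm{SU}(6)/\mathrm S(\mathrm U(3)\times\mathrm U(3)) & \mathrm H_3(\C) & (18,27,29) & \mathfrak e_{6(2)}\\
\mathrm{SO}(12)/\mathrm U(6) & \mathrm H_3(\mathbb H) & (30,45,47) & \mathfrak e_{7(-5)}\\
\mathrm E_7/(\mathrm E_6\cdot\mathrm U(1)) & \mathrm H_3(\mathbb O) & (54,81,83) & \mathfrak e_{8(-24)}
\end{array}
\]
If $r_1=3r_0$, then the Lie algebra of local infinitesimal symmetries of the rolling distribution at a point of $M$ is the exceptional simple Lie algebra $\g(J)$. For every other ratio of radii it is $\so(3)\oplus\iso(X)$, where $\iso(X)$ is the Lie algebra of the isometry group of $X$.

If $X$ is instead of tube type and of rank at least four, then the symmetry algebra is $\so(3)\oplus\iso(X)$ for every ratio.
\end{theoremA}

Here $J$ is the Jordan algebra attached to $X$. The classical system sits inside each of the four new ones as the fixed set of $\Aut(J)$, and it inherits its $\mathrm G_2$ symmetry from them (Corollary \ref{G2}).

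Our second theorem is a converse. It makes no assumption of symmetry, completeness or analyticity in its first case. We say that a distribution $D\neq TM$ has \emph{large exceptional type} if it is bracket generating with constant growth vector, and its symbol algebra at each point is a real form of the negative part of a graded complex simple Lie algebra of type $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$ or $\mathrm E_8$. This includes every distribution that is locally isomorphic to the standard one on a flag manifold of a real form of one of these groups. We write $D^{(i)}$ for the span of the brackets of at most $i$ sections of $D$.

\begin{theoremB}
Let $\Sigma$ be a Riemannian surface and $X$ a Riemannian manifold. Let $M$ be a connected submanifold of their configuration space to which $D$ is tangent, and on which $D$ has large exceptional type. Assume either that
\begin{enumerate}
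\item[(a)] $D^{(2)}$ has corank two and $D^{(3)}=TM$, as for a $(2,3,5)$-distribution; or that
\item[(b)] $\Sigma$ has constant curvature and $X$ is locally symmetric.
\end{enumerate}
Then, locally and up to a common rescaling, $(\Sigma,X,M)$ is one of the four systems of Theorem A with $r_1=3r_0$, or the noncompact dual of one of them. The duals, in which a hyperbolic plane rolls on a bounded symmetric domain, also have symmetry algebra $\g(J)$.
\end{theoremB}

In particular, among the real forms of $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$ and $\mathrm E_8$, only the quaternionic ones occur under these hypotheses. We do not know whether the theorem remains true when both (a) and (b) are dropped.

The rank two case has been approached from many sides. Zelenko \cite{Zel} found the ratio through a curvature invariant, Agrachev \cite{Agr} and Baez and Huerta \cite{BH} through the split-octonions, and The \cite{The2} through Cartan geometry. Bor and Montgomery \cite{BM} compared the isometries of the spheres with a maximal compact subgroup of $\mathrm G_2$, and Erickson \cite{Er}, whose paper prompted this one, turned that comparison into a kinematic explanation. An and Nurowski \cite{AN} asked which other pairs of surfaces have $\mathrm G_2$ symmetry and found examples of nonconstant curvature, while Erickson \cite{ErT} showed that closed surfaces give no such examples. Theorem B answers the corresponding question for the four larger distributions. In higher dimensions, Chitour, Godoy Molina and Kokkonen \cite{CGK} showed that two space forms of equal dimension at least three and unequal curvature never have a flat rolling distribution. The larger exceptional algebras do have other geometric realizations, for instance those in \cite{Nur} and \cite{The1}, the latter also being based on cubic Jordan algebras. The graded Lie algebras that we use go back to Freudenthal \cite{Fr}, and their rigidity is due to Yamaguchi \cite{Yam}. What is new here, as far as we know, is that these distributions describe a rolling ball, together with the two classification statements.

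The reason for the ratio is short enough to give now. The brackets of $D$ are encoded by a cubic form on $J$. In terms of the eigenvalues $x,y,z$ of an element of $J$, this form is a multiple of
\[
x^3+y^3+z^3-\Big(\frac{r_1}{3r_0}\Big)^2(x+y+z)^3,
\]
where the first three terms come from the curvature of $X$ and the last comes from the curvature of the ball. The exceptional Lie algebras are built from the determinant, which is a product of three linear forms in the eigenvalues. When $r_1=3r_0$, the two agree up to a linear change of variables, because
\begin{equation}\label{identity}
(x+y+z)^3-x^3-y^3-z^3=3(x+y)(y+z)(z+x).
\end{equation}

Section \ref{background} sets up the rolling distribution and the symmetric spaces. In Section \ref{building} we recall how the exceptional algebras are built from cubic forms. We prove Theorem A in Section \ref{proofA} and Theorem B in Section \ref{proofB}.

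\section{Some background on rolling and on Jordan algebras}\label{background}

\subsection{Rolling a surface along a Riemannian manifold}
Our questions are local, so we assume that $\Sigma$ is oriented. We write $K$ for its Gaussian curvature, $j$ for the rotation of $T\Sigma$ by a right angle, and $\omega(z,w)=\ip{jz}{w}$ for its area form. The curvature tensor of $X$ is $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$. With this convention, the curvature tensor of $\Sigma$ is $-K\omega(\cdot,\cdot)j$.

Let $\mathcal Q$ be the space of configurations $q=(\sigma,x,A)$. The vertical tangent vectors of $\mathcal Q\to\Sigma\times X$ at $q$ are the linear maps $B:T_\sigma\Sigma\to T_xX$ for which $A^\top B$ is skew. The Levi-Civita connections give a horizontal complement, isomorphic to $T_\sigma\Sigma\oplus T_xX$.

\begin{definition}
The \emph{rolling distribution} $D$ consists of the horizontal vectors $Z_v=(A^\top v,v)$, for $v\in T_xX$.
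\end{definition}

Recall that the \emph{symbol algebra} of a bracket generating distribution with constant growth vector is the graded nilpotent Lie algebra $\m=\sum_{i>0}\m_{-i}$, where $\m_{-i}=D^{(i)}_q/D_q^{(i-1)}$ and the bracket is induced by that of vector fields. To describe it in our case, put $\omega_A(u,v)=\omega(A^\top u,A^\top v)$ and
\begin{equation}\label{Levi}
L(u,v)=-R(u,v)A-K\omega_A(u,v)Aj\qquad(u,v\in T_xX).
\end{equation}
Up to sign, this is the rolling curvature of \cite{MKC}.

\begin{lemma}\label{symbol}
Let $M\subset\mathcal Q$ be a submanifold to which $D$ is tangent, and on which $D$ is bracket generating with constant growth vector. At $q\in M$, we have $\m_{-1}=T_xX$, the space $\m_{-2}$ is the span $U\subset\Hom(T_\sigma\Sigma,T_xX)$ of the values of $L$, and $[u,v]=L(u,v)$. There is a linear map $\varphi:\m_{-3}\to T_\sigma\Sigma$ such that
\[
\varphi([B,v])=B^\top v\qquad(B\in U,\ v\in T_xX).
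\]
If no nonzero $u$ satisfies $L(u,\cdot)=0$, then $\varphi$ is onto.
\end{lemma}

\begin{proof}
Extend $u$ and $v$ to vector fields whose covariant derivatives vanish at $x$. The horizontal derivatives of $A^\top u$ and $A^\top v$ then vanish at $q$, so $[Z_u,Z_v]_q$ is the vertical vector given by minus the curvature of $\Hom(T\Sigma,TX)$ applied to $A$. This is $L(u,v)$.

The $T\Sigma$-valued form $\psi=d\sigma-A^\top dx$ vanishes on $D$ and on vertical vectors, hence on $D^{(2)}$. It therefore induces a map $\varphi$ on $\m_{-3}$. For a vertical field $B$, the bracket $[B,Z_v]$ projects to $B^\top v$ on $\Sigma$ and to $0$ on $X$, which gives the formula.

Finally, suppose that $\zeta\neq0$ is orthogonal to the image of $\varphi$. Then $B\zeta=0$ for all $B\in U$. The tensor
\[
S(u,v,w,y)=\ip{R(u,v)w}{y}+K\omega_A(u,v)\omega_A(w,y)
\]
is symmetric under exchange of its two pairs of arguments, and $S(u,v,A\xi,y)=-\ip{L(u,v)\xi}{y}$. So $S(\cdot,\cdot,A\zeta,\cdot)=0$, hence $S(A\zeta,\cdot,\cdot,\cdot)=0$, and hence $L(A\zeta,\cdot)=0$.
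\end{proof}

\subsection{Spaces of tube type}\label{tube}
The facts in this subsection can be found in \cite{FK} and \cite{Loos}. Let $J$ be a simple Euclidean Jordan algebra with product $\circ$, unit $e$, rank $k$ and dimension $n$. For $k\geq3$, these are the algebras $\mathrm H_k(\R)$, $\mathrm H_k(\C)$, $\mathrm H_k(\mathbb H)$ and $\mathrm H_3(\mathbb O)$ of Hermitian matrices. Put $\tau=\frac1k\tr$ and $\ip ab=\tau(a\circ b)$. The trilinear form $\ip{a\circ b}{c}$ is symmetric. Every element can be written as $\sum x_ic_i$, where the $x_i$ are its real eigenvalues and $c_1,\dots,c_k$ is a \emph{Jordan frame}, that is, a system of orthogonal primitive idempotents with sum $e$. The derivation algebra $\der(J)$ acts by skew operators, and the only vectors it annihilates are the multiples of $e$.

The irreducible compact Hermitian symmetric spaces of tube type are the spaces $X_J$ attached to these algebras. When $X_J$ has radius $1$, its tangent space at a base point is $J_\C=\C\otimes J$, with inner product $\operatorname{Re}\tau(u\circ\bar v)$ and curvature
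\begin{equation}\label{curv}
\begin{gathered}
R(u,v)w=\tfrac12\big(\{u,v,w\}-\{v,u,w\}\big),\\
\{u,v,w\}=(u\circ\bar v)\circ w+u\circ(\bar v\circ w)-\bar v\circ(u\circ w).
\end{gathered}
\end{equation}
The isotropy algebra, which is also the holonomy algebra, is spanned by $\der(J)$ and the operators $w\mapsto i\,c\circ w$ with $c\in J$. Every tangent vector is conjugate under the isotropy group to some $v\in J$ with nonnegative eigenvalues. If $v$ is a unit vector, then the holomorphic sectional curvature of $\C v$ is $\tau(v^4)\geq\tau(v^2)^2=1$, with equality only for $v=e$. The unit vectors in flattest lines thus form the isotropy orbit of $e$, whose tangent space at $e$ is $iJ$. The line $\C e$ is tangent to a totally geodesic unit sphere. For $k=3$, the spaces $X_J$ are the four in Theorem A. The noncompact dual of $X_J$ is obtained by changing the sign of $R$.

We will also need to recognize these spaces. The curvature of any irreducible Hermitian symmetric space of compact type is given by the first line of \eqref{curv}, for a positive Hermitian Jordan triple product on the tangent space. If $\{p,p,\cdot\}$ is the identity for some vector $p$, then the triple product is that of some $J_\C$, with $e=p$ \cite[\S3]{Loos}. Since $R(p,ip)=-i\{p,p,\cdot\}$, we may state this as follows.

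\begin{lemma}\label{recognize}
If an irreducible Hermitian symmetric space of compact type has a unit tangent vector $p$ for which $R(p,ip)$ is multiplication by $-i$, then it is a space $X_J$ of radius $1$, and we may take $p=e$.
\end{lemma}

\section{Building the exceptional Lie algebras from cubic forms}\label{building}

\subsection{The symbol algebra of a cubic form}
Let $N$ be a symmetric trilinear form on a vector space $W$, which we identify with the cubic form $N(a)=N(a,a,a)$. Assume that the covectors $N(a,b,\cdot)$ span $W^*$.

\begin{definition}
The graded Lie algebra $\m(N)$ has components $\m_{-1}=\R^2\otimes W$, $\m_{-2}=W^*$ and $\m_{-3}=\R^2$, with brackets
\[
[z\otimes a,w\otimes b]=\omega(z,w)N(a,b,\cdot),\qquad[B,w\otimes b]=B(b)\,w.
\]
\end{definition}

The Jacobi identity holds because $\Lambda^3\R^2=0$. Up to isomorphism, $\m(N)$ is unchanged by rescaling $N$ or by a linear change of variables in $W$. When $\dim W=1$, it is the symbol algebra of a $(2,3,5)$-distribution.

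Let $\stab(N)$ be the Lie algebra of all $T\in\gl(W)$ with $N(Ta,a,a)=0$ for all $a$.

\begin{lemma}\label{g0}
The graded derivations of $\m(N)$, viewed as operators on $\m_{-1}$, are the maps $E\otimes1+1\otimes T$ with $E\in\gl_2\R$ and $T\in\stab(N)$.
\end{lemma}

\begin{proof}
The second bracket identifies $\m_{-1}$ with $\Hom(\m_{-2},\m_{-3})$. A derivation acting by $E'$ on $\m_{-3}$ and by $-T'^*$ on $\m_{-2}$ therefore acts on $\m_{-1}$ by $E'\otimes1+1\otimes T'$. Compatibility with the first bracket says that $T=T'+\frac13\tr E'$ lies in $\stab(N)$. Put $E=E'-\frac13\tr E'$, and note that $E'\mapsto E$ is a bijection of $\gl_2\R$.
\end{proof}

\subsection{The determinant}
Now let $J$ have rank three, so that $n=3+3\delta$ with $\delta\in\{1,2,4,8\}$, and let $\det$ be its determinant. Freudenthal's construction \cite{Fr}, in the form given in \cite[\S4.2]{Pol}, is the Lie algebra
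\[
\g(J)=\mathfrak{sl}_3\R\oplus\stab(\det)\oplus(\R^3\otimes J)\oplus(\R^3\otimes J)^*.
\]
It is the real form listed in Theorem A. The first two summands act on the last two in the natural way. Up to nonzero constants, we have $[v\otimes a,w\otimes b]=(v\wedge w)\otimes\det(a,b,\cdot)$, and $[\xi\otimes B,w\otimes b]=B(b)\,w\otimes\xi\in\mathfrak{sl}_3\R$ whenever $\xi(w)=0$. If we grade $\g(J)$ by the eigenvalues of $\operatorname{diag}(2,-1,-1)\in\mathfrak{sl}_3\R$, then these formulas show that its negative part is
\[
\g(J)_-\cong\m(\det).
\]

To place this grading on the Dynkin diagram, recall the following features of the root systems $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$ and $\mathrm E_8$. The highest root $\theta$ is the fundamental weight of a simple root $\alpha$, and $\alpha$ has a single neighbor $\beta$. Both are long, and their coefficients in $\theta$ are $2$ and $3$. The remaining neighbor of $\beta$ has coefficient $4$, except in $\mathrm E_6$, where there are two remaining neighbors of coefficient $2$. For any such neighbor $\gamma$, the vectors $\theta-\alpha$, $\theta-\alpha-\beta$ and $\theta-\alpha-\beta-\gamma$ are roots. A grading is specified by its \emph{crossed} simple roots, those of degree one, and its depth is the degree of $\theta$.

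\begin{lemma}\label{roots}
Suppose that a grading of a complex simple Lie algebra of type $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$ or $\mathrm E_8$ satisfies $\dim\g_{-3}=2$, $\dim\g_{-4}\leq1$ and $\g_{-5}=0$. Then $\beta$ is the only crossed root. In particular, the grading is the complexification of the one on $\g(J)$.
\end{lemma}

\begin{proof}
The component of highest degree is one-dimensional exactly when $\alpha$ is crossed. If the depth were four, then $\alpha$ would be crossed, so $\beta$ and one of its other neighbors $\gamma$ would not be. The three roots displayed above would then have degree three, which is impossible. So the depth is three, and $\alpha$ is not crossed. If $\beta$ were not crossed, then $\theta$, $\theta-\alpha$ and $\theta-\alpha-\beta$ would all have degree three. Hence $\beta$ is crossed, and it accounts for the whole depth.
\end{proof}

The next proposition is a case of the results of \cite{Yam}. We include the short computation behind it. Let $G=\Aut(\g(J))$, and let $P$ be the subgroup preserving the filtration associated to the grading.

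\begin{proposition}\label{rigid}
A distribution whose symbol algebras form a locally trivial bundle with fiber $\m(\det)$ is locally isomorphic to the standard distribution on $G/P$. Its Lie algebra of local infinitesimal symmetries is $\g(J)$.
\end{proposition}

\begin{proof}
We use Kostant's theorem \cite[Theorem 3.3.5]{CS}, writing $\deg$ for the coefficient of $\beta$. The space $H^1(\g_-,\g)$ has a single component, of homogeneity $1-\deg(s_\beta\theta)=-2$. The components of $H^2(\g_-,\g)$ correspond to the neighbors $\gamma$ of $\beta$, and have homogeneity
\[
\deg\beta+\deg(s_\beta\gamma)-\deg(s_\beta s_\gamma\theta)=2-\deg(s_\beta s_\gamma\theta).
\]
Here $s_\beta s_\gamma\theta$ is $\theta-\alpha-\beta$ if $\gamma=\alpha$, and $\theta$ otherwise. The homogeneity is therefore $0$ or $-1$.

Since $H^1$ has negative homogeneity, such a distribution is equivalent to a regular normal parabolic geometry of type $(G,P)$ \cite[Proposition 4.3.1]{CS}. Its harmonic curvature takes values in the part of $H^2$ of positive homogeneity, which is zero. So the geometry is flat \cite[Theorem 3.1.12]{CS}.
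\end{proof}

For the converse, we will need some standard properties of $\det$ on $J_\C$. It is an irreducible polynomial, and $\stab(\det)$ acts irreducibly. Under the linear maps preserving $\det$ up to scale, every nonzero $a$ is equivalent to $c_1$, $c_1+c_2$ or $e$, and the bilinear form $\det(a,\cdot,\cdot)$ has rank $\delta+2$, $2\delta+2$ or $n$ accordingly. Thus
\begin{equation}\label{hessian}
\operatorname{rank}\det(a,\cdot,\cdot)\geq3\ \text{ if }a\neq0,\qquad\operatorname{rank}\det(a,\cdot,\cdot)=n\ \text{ if }\det a\neq0.
\end{equation}

\begin{lemma}\label{indec}
There are no nonzero subspaces $W',W''$ with $W'+W''=J_\C$ and linear forms $s\in W'^*$, $t\in W''^*$ such that $\det(a',a'',\cdot)=0$ whenever $a'\in W'$ and $a''\in W''$ satisfy $s(a')t(a'')=0$.
\end{lemma}

\begin{proof}
If $W'$ were spanned by one vector $a'$, then $\ker t$ would have codimension at most two in $J_\C$ and would lie in the kernel of $\det(a',\cdot,\cdot)$, contrary to \eqref{hessian}. So $\dim W'\geq2$, and likewise $\dim W''\geq2$. Then $\ker s$ and $\ker t$ are nonzero, and \eqref{hessian} shows that $\det$ vanishes on $W'$ and on $W''$. The hypothesis gives $\det(a',a'',\cdot)=s(a')t(a'')f$ for a fixed covector $f$, so
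\[
\det(a'+a'')=3\,s(a')\,t(a'')\,f(a'+a'').
\]
But the pullback of an irreducible polynomial by a surjective linear map is irreducible.
\end{proof}

\section{Proof of the 1:3 ratio theorem}\label{proofA}

In this section, $X=X_J$ has radius $1$, and $\Sigma$ is a round sphere of curvature $\kappa=(r_1/r_0)^2$. The space $M$ is a bundle over $\Sigma\times X$ whose fiber is the isotropy orbit of $e$, so $\dim M=3n+2$. It is preserved by parallel transport, so $D$ is tangent to it. The Lie algebra $\kk=\so(3)\oplus\iso(X)$ acts transitively on $M$ by symmetries of $D$.

\subsection{The cubic form of a rolling ball}
Identify $T_\sigma\Sigma$ with $\C=\R^2$, and consider the configuration $q$ given by $A\zeta=\zeta e$. The vertical vectors tangent to $M$ at $q$ are the maps $B_c:\zeta\mapsto i\zeta c$, for $c\in J$. In particular, $Aj=B_e$.

\begin{proposition}\label{cubic}
If $n>1$, then $D$ has growth vector $(2n,3n,3n+2)$ on $M$. Its symbol algebra is $\m(N_\kappa)$, where
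\[
N_\kappa(a,b,c)=\ip{a\circ b}{c}-\kappa\,\tau(a)\tau(b)\tau(c).
\]
\end{proposition}

\begin{proof}
Let $z,w\in\C$ and $a,b\in J$. Since $\{u,v,e\}=u\circ\bar v$, formula \eqref{curv} gives
\[
R(za,wb)e=\tfrac12(z\bar w-w\bar z)\,a\circ b=-i\,\omega(z,w)\,a\circ b.
\]
The operator $R(za,wb)$ is complex linear, and $A^\top(za)=\tau(a)z$. Hence
\begin{equation}\label{Lmodel}
L(za,wb)=\omega(z,w)\,B_{a\circ b-\kappa\tau(a)\tau(b)e}.
\end{equation}
Taking $b=e$, and then $b=a$, with $a\perp e$, shows that the values of $L$ span all of the $B_c$. We also have $jB_c^\top(wb)=\ip cb\,w$. So $D^{(2)}$ has corank two and $\varphi$ is an isomorphism. Identifying $B_c$ with the covector $\ip c\cdot$, and $\m_{-3}$ with $\R^2$ by $j\varphi$, we obtain the brackets of $\m(N_\kappa)$.
\end{proof}

\begin{remark}\label{pointwise}
The computation of $L$ is pointwise and holds for every real value of $\kappa$. Changing the signs of both $R$ and $K$ replaces $N_\kappa$ by $-N_\kappa$, so the noncompact dual system has the same symbol algebra.
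\end{remark}

\subsection{The exceptional ratio}
\begin{proposition}\label{nine}
If $k=3$ and $\kappa=9$, then $D$ is locally isomorphic to the standard distribution on $G/P$, and its local symmetry algebra is $\g(J)$. The same holds for the noncompact dual system.
\end{proposition}

\begin{proof}
If $a$ has eigenvalues $x,y,z$, then $\tr(a)e-a$ has eigenvalues $y+z$, $z+x$ and $x+y$. By \eqref{identity},
\[
N_9(a)=\tfrac13\big(x^3+y^3+z^3-(x+y+z)^3\big)=-\det\big(\tr(a)e-a\big).
\]
The map $a\mapsto\tr(a)e-a$ is invertible, so $\m(N_9)\cong\m(\det)$. Since $M$ is homogeneous, Proposition \ref{rigid} applies.
\end{proof}

As in rank two, the symmetries become global on a finite cover. The manifold $M$ is homogeneous under a compact semisimple group, so its universal cover $\widetilde M$ is compact. The developing map $\widetilde M\to G/P$ of the flat geometry is then a covering of a component of $G/P$. It follows that the simply connected Lie group with Lie algebra $\g(J)$ acts transitively on $\widetilde M$, preserving $D$.

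We also get another proof of the existence half of Bryant's theorem.

\begin{corollary}\label{G2}
A ball of radius $\frac13$ rolling on a unit sphere has local symmetry algebra the split form of $\mathrm G_2$.
\end{corollary}

\begin{proof}
Take $k=3$ and $\kappa=9$. The compact group $\Gamma=\Aut(J)_0$ acts on $X$, hence on $M$, and fixes $q$. The component $M^\Gamma$ of its fixed set through $q$ is the five-dimensional configuration space of the ball on the unit sphere tangent to $\C e$, and $D\cap TM^\Gamma$ is the usual rolling distribution.

Let $\s$ be the symmetry algebra at $q$, with its natural filtration. The group $\Gamma$ acts on $\gr(\s)=\g(J)$ through its action on $J$, so
\[
\gr(\s^\Gamma)=\g(J)^\Gamma=\mathfrak{sl}_3\R\oplus\R^3\oplus(\R^3)^*.
\]
This is the split simple algebra of type $\mathrm G_2$. The vector fields in $\s^\Gamma$ restrict to symmetries on $M^\Gamma$. The kernel of restriction gives an ideal in $\gr(\s^\Gamma)$ with no negative part, so it is zero. Thus there are $14$ independent symmetries, which by Cartan's theorem \cite{Car} characterizes the flat $(2,3,5)$-distribution.
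\end{proof}

\subsection{No hidden symmetry in the remaining cases}
We now assume that $k\geq3$ and $(k,\kappa)\neq(3,9)$. The first lemma shows where these two numbers come from. It holds for all real $\kappa$.

\begin{lemma}\label{stabilizer}
Under these assumptions, $\stab(N_\kappa)=\der(J)$.
\end{lemma}

\begin{proof}
Derivations clearly preserve $N_\kappa$. Conversely, let $T\in\stab(N_\kappa)$. Fix a Jordan frame, put $a=\sum x_ic_i$, and define linear forms $f_i(x)=\ip{Ta}{c_i}$. Write $\sum_if_i=\sum_i\gamma_ix_i$ and $\lambda=\kappa/k^2$. The equation $N_\kappa(Ta,a,a)=0$ becomes
\begin{equation}\label{poly}
\sum_if_i(x)\,x_i^2=\lambda\Big(\sum_ix_i\Big)^2\sum_i\gamma_ix_i.
\end{equation}
We claim that the right side vanishes. Suppose that $\lambda\neq0$. The left side has no monomial $x_ix_lx_m$ with distinct indices, so $\gamma_i+\gamma_l+\gamma_m=0$ for every such triple. If $k\geq4$, this forces every $\gamma_i$ to vanish. If $k=3$, then comparing the other monomials shows that the coefficient of $x_l$ is $\lambda\gamma_l$ in $f_l$, and is $\lambda(\gamma_l+2\gamma_i)$ in $f_i$ for $i\neq l$. Adding these and using $\gamma_1+\gamma_2+\gamma_3=0$ gives $\gamma_l=\lambda\gamma_l$. As $\lambda\neq1$, the claim follows.

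Now \eqref{poly} shows that every $f_i$ is zero. This holds for every frame, so $\ip{Ta}a=0$ and $\ip{Te}a=0$ for all $a\in J$. Hence $T$ is skew and $Te=0$, which gives $\tau\circ T=0$ and then $\ip{Ta}{a^2}=0$. Polarizing the last identity and using skewness, we get $T(a\circ b)=Ta\circ b+a\circ Tb$.
\end{proof}

By Lemma \ref{g0}, the degree zero part of the Tanaka prolongation of $\m(N_\kappa)$ is therefore $\g_0=\gl_2\R\oplus\der(J)$.

\begin{lemma}\label{g1}
The Tanaka prolongation of $\m(N_\kappa)$ has no elements of positive degree.
\end{lemma}

\begin{proof}
It suffices to treat degree one. An element of degree one is determined by a linear map $F:\m_{-1}\to\g_0$, and this map satisfies $F(u)v=F(v)u$ whenever $[u,v]=0$.

Fix $z\neq0$ and write $F(z\otimes a)=E_a\otimes1+1\otimes T_a$. Since $[z\otimes a,z\otimes b]=0$, the expression $E_az\otimes b+z\otimes T_ab$ is symmetric in $a$ and $b$. Its component along $jz$ can only be symmetric if it vanishes, since $n>1$. So $E_az=\mu(a)z$ for a linear form $\mu$, and
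\[
\mu(a)b+T_ab=\mu(b)a+T_ba.
\]
Take $b=e$ and $a\perp e$. This gives $\mu(a)=0$ and $T_ea=-\mu(e)a$, and since $T_e$ is skew, $\mu=0$. Then $\ip{T_ab}c$ is symmetric in $a,b$ and skew in $b,c$, so it is zero.

Thus $F(z\otimes a)=E(z,a)\otimes1$ with $E(z,a)z=0$ for all $z$. Polarizing, we get $E(z,a)w=\omega(z,w)\nu(a)$ for a linear map $\nu:J\to\R^2$. Let $a=c_3$ belong to a Jordan frame, and let $b\neq0$ be an off-diagonal element in position $(1,2)$. Then $a\circ b=0$ and $\tau(b)=0$, so $[z\otimes a,w\otimes b]=0$ for all $z,w$. It follows that $\nu(a)\otimes b+\nu(b)\otimes a=0$, and hence $\nu(a)=0$. Primitive idempotents span $J$, so $\nu=0$.
\end{proof}

\begin{proposition}\label{other}
If $k\geq3$ and $(k,\kappa)\neq(3,9)$, then the local symmetry algebra $\s$ of $D$ at $q$ is $\kk=\so(3)\oplus\iso(X)$.
\end{proposition}

\begin{proof}
Let $\s^0$ and $\kk^0$ consist of the vector fields in $\s$ and $\kk$ that vanish at $q$. By Tanaka's theorem \cite[Theorem 8.4]{Tan} and Lemma \ref{g1}, the action on $D_q$ embeds $\s^0$ in $\g_0$. The subalgebra $\kk^0$ is spanned by $\der(J)$ and the element $\rho$ that rotates both $T_\sigma\Sigma$ and $T_xX$ by their complex structures. Since $\kk$ is transitive, we get an embedding of $\kk^0$-modules
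\[
\s/\kk\cong\s^0/\kk^0\hookrightarrow\gl_2\R/\so(2).
\]
So $\dim\s/\kk\leq3$, and the eigenvalues of $\rho$ on $\s/\kk$ lie in $\{0,\pm2i\}$.

The simple algebra $\iso(X)$ has dimension at least $21$, so it acts trivially on $\s/\kk$. Hence $\rho$ acts there as the standard rotation generator of $\so(3)$. The only nontrivial real representation of $\so(3)$ of dimension at most three is $\R^3$, on which this generator has eigenvalues $0$ and $\pm i$. So $\kk$ acts trivially on $\s/\kk$. By complete reducibility, $\s$ is spanned by $\kk$ and by vector fields commuting with $\kk$.

Such a vector field is determined by its value at $q$, which must be fixed by $\kk^0$. The only vectors in $T_qM=T_\sigma\Sigma\oplus J_\C\oplus\{B_c:c\in J\}$ fixed by $\rho$ and $\der(J)$ are the multiples of $B_e$. So the field is a constant multiple of the $\kk$-invariant vertical field $Aj$. But $Aj$ is not a symmetry, since $\varphi([Aj,v])=(Aj)^\top v$ is not identically zero.
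\end{proof}

Together, Propositions \ref{cubic}, \ref{nine} and \ref{other} prove Theorem A.

\section{Proof of the converse}\label{proofB}

Let $\Sigma$, $X$ and $M$ be as in Theorem B. Fix $q=(\sigma,x,A)\in M$, and write $V=T_xX$ and $\R^2=T_\sigma\Sigma$. We will recover $X$ from the symbol algebra $\m$ at $q$, one property at a time.

\subsection{The symbol is that of the determinant}
The center of the negative part of a graded simple Lie algebra is its component of lowest degree. Since $\m_{-1}$ generates $\m$ and $\m\neq\m_{-1}$, no nonzero element of $\m_{-1}$ commutes with $\m_{-1}$. By Lemma \ref{symbol}, the map $\varphi:\m_{-3}\to\R^2$ is onto.

\begin{lemma}\label{detsymbol}
The complexification of $\m$ is the complexification of $\m(\det)$, for a simple Euclidean Jordan algebra of rank three.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma \ref{roots}. In case (a), they are immediate. In case (b), let $\h$ be the span of the operators $R(u,v)$. Work locally on the product of the oriented orthonormal frame bundle of $\Sigma$ with a holonomy bundle of $X$. There, the standard horizontal and fundamental vector fields span a $\mathbb Z/2$-graded Lie algebra, with odd part $\R^2\oplus V$ and even part $\so(2)\oplus\h$. Transporting $A$ by the frames defines a map from this product to $\mathcal Q$. The kernel of its differential is a fixed subspace of the even part, and the subspace $\mathfrak d=\{A^\top v+v:v\in V\}$ is sent to $D$.

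Brackets of odd length in $\mathfrak d$ lie in the odd part, where $\mathfrak d$ has codimension two. Brackets of even length lie in the even part, where $[\mathfrak d,\mathfrak d]$ has codimension at most one because it projects onto $\h$. So $\dim\m_{-3}+\dim\m_{-5}\leq2$ and $\dim\m_{-4}\leq1$. Since $\varphi$ is onto, we get $\dim\m_{-3}=2$ and $\m_{-5}=0$.
\end{proof}

In particular, $\varphi$ is an isomorphism, $\dim X=2n$ and $\dim M=3n+2$, with $n\geq6$. In $\m(\det)$, the bracket identifies $\m_{-1}$ with $\Hom(\m_{-2},\m_{-3})$. Under this identification, the bracket of two elements of $\m_{-1}$ is given by an area form on $\m_{-3}$ times a symmetric trilinear form on $\m_{-2}^*$. Both properties pass to real forms. So we may put $W=U^*$ and identify $V$ with $\R^2\otimes W$ in such a way that
\begin{equation}\label{pairing}
\ip{B\zeta}{w\otimes b}=\omega(\zeta,w)B(b),\qquad L(z\otimes a,w\otimes b)=\omega(z,w)N(a,b,\cdot)
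\end{equation}
for all $B\in U$. Here $N$ is a real cubic form on $W$ whose complexification is equivalent to $\det$. At this stage, we know nothing about how the inner product of $V$ is related to the tensor product.

Each $A^\top B$ is skew, so $\ip{B\zeta}{A\zeta}=0$ for all $B\in U$. By \eqref{pairing}, this says that $A\zeta\in\zeta\otimes W$. By linearity, $A\zeta=\zeta\otimes e$ for a fixed vector $e\in W$. Substituting \eqref{pairing} into \eqref{Levi}, we find that for $u=z\otimes a$ and $v=w\otimes b$,
\begin{equation}\label{main}
-\ip{R(u,v)A\zeta}{y\otimes c}=\omega(z,w)\,\omega(\zeta,y)\,N(a,b,c)+K\,\omega_A(u,v)\,\omega_A(A\zeta,y\otimes c).
\end{equation}

\subsection{The fixed space is irreducible and locally symmetric}
\begin{lemma}\label{irreducible}
There is no nontrivial orthogonal decomposition $V=V'\oplus V''$ for which $R$ is the direct sum of curvature tensors on $V'$ and $V''$.
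\end{lemma}

\begin{proof}
Suppose there is one. Let $W'$ be the image of the contraction $\R^2\otimes V'\to W$ defined by $\omega$, and define $W''$ in the same way. These spaces are nonzero, and $W'+W''=W$.

Extend \eqref{main} linearly, and apply it with $u\in V''$, with $v$ arbitrary, and with $\zeta\otimes(y\otimes c)$ replaced by an element of $\R^2\otimes V'$. The left side is zero. The last term is also zero if that element lies in the kernel of one linear functional, which does not depend on $u$ or $v$. Hence there is a subspace $W'_0\subset W'$ of codimension at most one with $N(W_0',W'',\cdot)=0$. Similarly, $N(W',W''_0,\cdot)=0$ for a subspace $W''_0\subset W''$ of codimension at most one. After complexifying, this contradicts Lemma \ref{indec}.
\end{proof}

\begin{lemma}\label{symmetric}
The image of $M$ in $X$ is open and locally symmetric.
\end{lemma}

\begin{proof}
The image is open because $D$ projects onto $TX$. Map $M$ to the bundle of $2$-planes in $TX$ by taking the contact plane $\Pi$. The vector fields $Z_v$ are related by this map to the horizontal lifts of the vector fields $v$. At $\Pi$, the iterated brackets of the horizontal lifts span the horizontal space together with $\mathfrak{hol}_x\cdot\Pi$, where $\mathfrak{hol}_x$ is the infinitesimal holonomy algebra, spanned by the values of $R$ and its covariant derivatives. Therefore $2n+\dim(\mathfrak{hol}_x\cdot\Pi)\leq3n+2$. For a unit vector $p\in\Pi$, this gives
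\[
\dim(\mathfrak{hol}_x\cdot p)\leq n+3<2n-1.
\]

The function $\dim\mathfrak{hol}_x$ is locally constant on a dense open set. At a point of that set, $\mathfrak{hol}_x$ is the holonomy algebra of a sufficiently small ball \cite[Chapter II, \S10]{KN}. The holonomy group of this ball is irreducible by Lemma \ref{irreducible}, and we have just seen that it is not transitive on the unit sphere. By the theorem of Berger and Simons \cite{Ber,Sim}, the ball is locally symmetric. So $\nabla R=0$ on a dense subset of the image, and hence on all of it.
\end{proof}

\subsection{The fixed space is of tube type}
We now know that $R$ is the curvature tensor of an irreducible symmetric space. The rest of the argument is algebraic, and \eqref{main} is unchanged if we negate $R$, $K$ and $N$ together. So we may assume that this space is of compact type.

Let $\h\subset\so(V)$ be the holonomy algebra. From here on, brackets of vectors in $V$ refer to the symmetric space, so that $[u,v]=-R(u,v)\in\h$. These elements span $\h$, and $\h$ has a positive definite invariant inner product with
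\[
\ip\eta{[u,v]}=\ip{\eta u}v\qquad(\eta\in\h).
\]

\begin{lemma}\label{ell}
If $K\neq0$, then $A^\top(w\otimes b)=\ell(b)w$ for some $\ell\in W^*$ with $\ell(e)=1$.
\end{lemma}

\begin{proof}
If $Aj\in U$, then \eqref{pairing} gives the claim with $\ell=Aj$. Otherwise, there is a linear functional $f$ on $\Hom(\R^2,V)$ with $f(U)=0$ and $f(Aj)=1$. Applying it to \eqref{Levi} gives $K\omega_A(u,v)=f([u,v]A)$. The right side equals $\ip{\eta u}v$ for some $\eta\in\h$, so the operator $\rho=AjA^\top$ belongs to $\h$. It has rank two.

The maps $\exp(t\rho)$ preserve $R$ and satisfy $\exp(t\rho)A=A\exp(tj)$. Hence $B\mapsto\exp(t\rho)B\exp(-tj)$ preserves $U$, and the pairing $(B,v)\mapsto B^\top v$ is equivariant. It follows that $\rho=j\otimes1+1\otimes T$ for some $T\in\gl(W)$. The complexification of this operator is $(T+i)\oplus(T-i)$, whose kernel has dimension at most $n$. So its rank is at least $n$, a contradiction.
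\end{proof}

Put $C=N+K\ell^3$, or $C=N$ if $K=0$. Equation \eqref{main} now reads
\[
\ip{[z\otimes a,w\otimes b]}{[\zeta\otimes e,y\otimes c]}=\omega(z,w)\,\omega(\zeta,y)\,C(a,b,c).
\]
Consequently, there is a linear map $c\mapsto\Lambda_c$ from $W$ to $\h$ such that
\begin{equation}\label{Lambda}
[\zeta\otimes e,y\otimes c]=\omega(\zeta,y)\Lambda_c,\qquad\ip{\Lambda_c(z\otimes a)}{w\otimes b}=\omega(z,w)\,C(a,b,c).
\end{equation}
In particular, $\Lambda_c(z\otimes a)=\Lambda_a(z\otimes c)$ and $C(e,a,b)=\ip{\Lambda_a}{\Lambda_b}$. If $\Lambda_c=0$, then $N(c,\cdot,\cdot)$ has rank at most one, so $c=0$ by \eqref{hessian}. Thus the form $C(e,\cdot,\cdot)$ is positive definite.

\begin{lemma}\label{complex}
We have $\Lambda_e=\mu\,j\otimes1$, where $\mu>0$ is the sectional curvature of the contact plane. Moreover, $\Lambda_e$ is central in $\h$.
\end{lemma}

\begin{proof}
Fix $\zeta,w\in\R^2$, and define $\Theta\in\gl(W)$ by letting $\Theta d$ be the contraction of $\Lambda_e(\zeta\otimes d)$ with $\omega(w,\cdot)$. Since $\Lambda_d(\zeta\otimes e)=\Lambda_e(\zeta\otimes d)$, equation \eqref{Lambda} gives
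\[
\ip{\Lambda_b(w\otimes c)}{\Lambda_d(\zeta\otimes e)}=C(b,c,\Theta d).
\]
The operators $\Lambda_b$ are skew, so
\begin{align*}
\omega(\zeta,w)\ip{[\Lambda_b,\Lambda_d]}{\Lambda_c}&=\ip{[\Lambda_b,\Lambda_d](\zeta\otimes e)}{w\otimes c}\\
&=C(d,c,\Theta b)-C(b,c,\Theta d).
\end{align*}
The left side is alternating in $b,c,d$. Each term on the right is symmetric in two of these variables, so its alternation is zero. Both sides therefore vanish, and
\[
C(\Theta b,d,c)=C(b,\Theta d,c).
\]

Taking $c=e$ shows that $\Theta$ is self-adjoint for a positive definite form, so it is diagonalizable. Suppose it had two distinct eigenvalues. Let $W'$ be one eigenspace and $W''$ the sum of the others. Then $C(W',W'',\cdot)=0$, so $N(a',a'',\cdot)=-K\ell(a')\ell(a'')\ell$ for $a'\in W'$ and $a''\in W''$. This contradicts Lemma \ref{indec}. So $\Theta$ is a scalar for every $\zeta$ and $w$, which means that $\Lambda_e=E\otimes1$ for some $E\in\gl_2\R$. As $\Lambda_e$ is skew and $A$ is isometric, $E=\mu j$. Here $\mu=C(e,e,e)=|\Lambda_e|^2$ is the sectional curvature of the contact plane.

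The operator $j\otimes1$ is skew and squares to $-1$, so it is orthogonal. By \eqref{Lambda}, it commutes with each $\Lambda_c$. If $\eta\in\h$ is orthogonal to every $\Lambda_c$, then $\ip{\eta A\zeta}v=\ip\eta{[A\zeta,v]}=0$ for all $\zeta$ and $v$. So $\eta$ annihilates the contact plane, and hence it commutes with $\Lambda_e$, which is the bracket of two vectors in that plane. This proves centrality.
\end{proof}

\begin{proof}[Proof of Theorem B]
Rescale both metrics so that $\mu=1$. By Lemma \ref{complex}, the symmetric space is Hermitian, with complex structure $j\otimes1$, and $A$ is complex linear. For a unit vector $p$ in the contact plane, $R(p,ip)=-\Lambda_e$ is multiplication by $-i$. By Lemma \ref{recognize}, the symmetric space is some $X_J$ of radius $1$, with $\dim J=n$, and the contact plane is the flattest line $\C e$.

By \eqref{Lmodel} and Remark \ref{pointwise}, the form $N$ is equivalent to $N_\kappa$, where $\kappa=K(\sigma)$. So $N_\kappa$ is irreducible, and its stabilizer acts irreducibly. Let $k$ be the rank of $J$. If $k\leq2$, then $N_\kappa$ is divisible by $\tau$, which is impossible. If $k\geq3$ and $(k,\kappa)\neq(3,9)$, then by Lemma \ref{stabilizer} the stabilizer annihilates $e$, which is also impossible. Hence $k=3$ and $K(\sigma)=9$.

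Undoing the normalizations, we have shown the following at every point of $M$. Near $x$, the manifold $X$ is locally homothetic to one of the four spaces in Theorem A or to its dual. The map $A$ is complex linear onto a complex line whose holomorphic sectional curvature $\mu$ has least absolute value. Finally, $K(\sigma)=9\mu$. The number $\mu$ is determined by the locally symmetric metric, so it is constant on $M$. Since $D$ projects onto $T\Sigma$, the image of $M$ in $\Sigma$ is open, and it has constant curvature $9\mu$. Locally, $M$ is therefore contained in the configuration space of one of the eight stated systems, and it is open there because both have dimension $3n+2$. The assertion about the duals is part of Proposition \ref{nine}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agr} A. A. Agrachev, \emph{Rolling balls and octonions}, Proc. Steklov Inst. Math. \textbf{258} (2007).

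\bibitem{AN} D. An and P. Nurowski, \emph{Twistor space for rolling bodies}, Comm. Math. Phys. \textbf{326} (2014), 393--414.

\bibitem{BH} J. C. Baez and J. Huerta, \emph{$\mathrm G_2$ and the rolling ball}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5257--5293.

\bibitem{Ber} M. Berger, \emph{Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es riemanniennes}, Bull. Soc. Math. France \textbf{83} (1955), 279--330.

\bibitem{BM} G. Bor and R. Montgomery, \emph{$\mathrm G_2$ and the rolling distribution}, Enseign. Math. \textbf{55} (2009), 157--196.

\bibitem{CS} A. \v Cap and J. Slov\'ak, \emph{Parabolic Geometries I: Background and General Theory}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem{Car} \'E. Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{27} (1910), 109--192.

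\bibitem{CGK} Y. Chitour, M. Godoy Molina and P. Kokkonen, \emph{Symmetries of the rolling model}, Math. Z. \textbf{281} (2015); arXiv:1301.2579.

\bibitem{ErT} J. W. Erickson, \emph{Closed surface pairs with maximal local rolling symmetries}, PhD thesis, University of Maryland, 2025.

\bibitem{Er} J. W. Erickson, \emph{A kinematic explanation of the 1:3 ratio for rolling spheres and the exceptional simple Lie group of rank two}, arXiv:2608.14442.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem{Fr} H. Freudenthal, \emph{Beziehungen der $\mathrm E_7$ und $\mathrm E_8$ zur Oktavenebene I}, Indag. Math. \textbf{16} (1954), 218--230.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol. I, Interscience, 1963.

\bibitem{Loos} O. Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, lecture notes, University of California, Irvine, 1977.

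\bibitem{MKC} A. Mortada, P. Kokkonen and Y. Chitour, \emph{Rolling manifolds of different dimensions}, Acta Appl. Math. \textbf{139} (2015); arXiv:1312.4885.

\bibitem{Nur} P. Nurowski, \emph{Exceptional real Lie algebras $\mathfrak f_4$ and $\mathfrak e_6$ via contactifications}, arXiv:2302.13606.

\bibitem{Pol} A. Pollack, \emph{The Fourier expansion of modular forms on quaternionic exceptional groups}, Duke Math. J. \textbf{169} (2020), 1209--1280.

\bibitem{Sim} J. Simons, \emph{On the transitivity of holonomy systems}, Ann. of Math. \textbf{76} (1962), 213--234.

\bibitem{Tan} N. Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. \textbf{10} (1970), 1--82.

\bibitem{The1} D. The, \emph{Exceptionally simple PDE}, Differential Geom. Appl. \textbf{56} (2018), 13--41.

\bibitem{The2} D. The, \emph{A Cartan-theoretic classification of multiply-transitive $(2,3,5)$-distributions}, arXiv:2205.03387.

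\bibitem{Yam} K. Yamaguchi, \emph{Differential systems associated with simple graded Lie algebras}, Adv. Stud. Pure Math. \textbf{22} (1993), 413--494.

\bibitem{Zel} I. Zelenko, \emph{On variational approach to differential invariants of rank two distributions}, Differential Geom. Appl. \textbf{24} (2006), 235--259.

\end{thebibliography}

\end{document}
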